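# Every Metric Space Carries an Economic Small World

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A complex system is shaped by its wiring, and wiring has to be paid for. Latora and Marchiori [1, 2] extended the small-world idea of Watts and Strogatz [3] to networks whose links have lengths. They called a network an *economic small world* when it combines low $Cost$ with high global and local efficiency, $E_{\rm glob}$ and $E_{\rm loc}$. They found this behavior numerically in a rewired ring and in several real systems. This leaves open whether every arrangement of nodes admits such a network, and how much efficiency a given amount of wire can guarantee.

Related research has followed three directions. Let $N$ be the number of nodes and $W$ the length of a minimum spanning tree.

1) *Spanners* bound the detour of every pair [4, 5]. With wire $O(W)$ they give detour factors $O(\log N)$, and hence $E_{\rm glob}$ at least of order $1/\log N$. A factor below 3 can require of order $N^2$ links.

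2) A bounded *average* detour is possible in every metric [6], even with wire close to $W$ [7]. That average weights all pairs equally. Efficiency weights a pair by its inverse distance and can be carried by a vanishing fraction of the pairs, so these results do not give constant efficiency.

3) In Euclidean space of fixed dimension the average detour factor can be brought close to 1 [8, 9, 10], with bounds that depend on the dimension.

Here we show that economic small worlds exist on every finite metric space, with wire $O(W)$. The guarantee of order $1/\log N$, the best we know to follow from earlier work, is replaced by a constant arbitrarily close to the optimal value $1/2$. We also determine the worst-case efficiency at every wire budget, and the exact asymptotic frontier between the three variables of ref. [1].

## 2. EFFICIENCY AT A GIVEN COST

### 2.1 The three variables

Let $X$ be a set of $N$ nodes with distances $\ell_{xy}>0$ that obey the triangle inequality. A network $\mathbf G$ on $X$ has $K$ links, total wire length $w$, and shortest path lengths $d_{xy}$. Pairs are always ordered. For $U\subseteq X$ put $S(U)=\sum_{x\ne y\in U}1/\ell_{xy}$, and let $S=S(X)$. The normalized variables of refs. [1, 2] are

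$$
E_{\rm glob}=\frac1S\sum_{x\ne y}\frac1{d_{xy}},\qquad
E_{\rm loc}=\frac1N\sum_x E_{\rm glob}(\mathbf G_x),\qquad
Cost=\frac{2w}{\sum_{x\ne y}\ell_{xy}} .
$$

Here $\mathbf G_x$ is the subgraph induced on the neighbors of $x$, normalized by its own ideal (complete) graph. It contributes 0 if $x$ has fewer than two neighbors. Every star has length at least $W$, so $Cost\le 2w/(NW)$.

The letter $C$ denotes absolute constants, which may change from line to line.

### 2.2 The results

**Theorem 1.** *For every metric on $N\ge3$ nodes and every $0<\eta<1$ there is a connected network with*

$$
E_{\rm glob}\ge\tfrac12-\eta,\qquad E_{\rm loc}\ge1-\eta,\qquad K\le C\eta^{-4}N,\qquad w\le C\eta^{-8}W .
$$

*In particular, $Cost=O(1/N)$ for fixed $\eta$.*

For the global efficiency alone we obtain the sharp price. Let $\mathcal E(\lambda)$ be the infimum, over all finite metrics, of the largest $E_{\rm glob}$ of a connected network with $w\le\lambda W$.

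**Theorem 2.**

$$
\frac12-\frac C\lambda\le\mathcal E(\lambda)\le\frac12-\frac1{76\lambda}\quad(\lambda\ge1),\qquad
\frac{\lambda-1}{C}\le\mathcal E(\lambda)\le16(\lambda-1)\quad(1\le\lambda\le2).
$$

**Theorem 3.** *For every metric on $N\ge3$ nodes and every $c\in[0,1]$ there is a connected network with*

$$
Cost\le c+CN^{-1/7},\qquad E_{\rm glob}\ge\frac{1+c}2-CN^{-1/7},\qquad E_{\rm loc}\ge1-CN^{-1/7}.
$$

The line $(1+c)/2$ cannot be raised. When all $\ell_{xy}=1$, unlinked pairs have $d_{xy}\ge2$, so every network has $E_{\rm glob}\le(1+Cost)/2$. Thus the unweighted case is asymptotically the hardest of all geometries.

### 2.3 Counting close pairs

Let $B(x,r)$ be the closed $\ell$-ball around $x$, and $D_x(r)$ its number of nodes. Let $P(r)$ count the pairs $x\ne y$ with $\ell_{xy}\le r$, and $P_{\mathbf G}(r)$ those with $d_{xy}\le r$. A *scale* is an integer power of 2. Then

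$$
S=\int_0^\infty P(r)\frac{dr}{r^2},\qquad
E_{\rm glob}=\frac1{2S}\int_0^\infty P_{\mathbf G}(2r)\frac{dr}{r^2},\qquad
\sum_{\text{scales }R}\frac{P(R)}R\le2S. \tag{1}
$$

Efficiency $1/2$ therefore follows if the network brings as many pairs within distance $2r$ as the metric has within distance $r$. They need not be the same pairs. This freedom is what allows us to do better than spanners.

## 3. SHARED HUBS

### 3.1 An inequality for neighborhoods

For nonempty sets define the Dice similarity $\operatorname{sim}(B,B')=2|B\cap B'|/(|B|+|B'|)$. The following inequality is in the spirit of the friendship paradox [11].

**Lemma 1.** *Take a symmetric reflexive relation on a finite set, and let $B_x$ be the set of elements related to $x$. Then*

$$
\sum_{x\ne y}\operatorname{sim}(B_x,B_y)\ge\#\{\text{related pairs }x\ne y\}.
$$

*Proof.* Put $b_x=|B_x|$, $f_z(t)=\sum_{x\in B_z}e^{-tb_x}$ and $g_z(t)=b_ze^{-tb_z}$. Since $f_z^2\ge2f_zg_z-g_z^2$,

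$$
\sum_{x,y}\operatorname{sim}(B_x,B_y)=\sum_z\sum_{x,y\in B_z}\frac2{b_x+b_y}
=2\sum_z\int_0^\infty f_z^2\,dt
\ge\sum_z\Big(\sum_{x\in B_z}\frac{4b_z}{b_x+b_z}-b_z\Big).
$$

Exchanging $x$ and $z$ shows that the double sum on the right equals $2\sum_zb_z$. The right side is therefore $\sum_zb_z$. Now subtract the diagonal terms from both sides. ∎

### 3.2 The choice of hubs

We take the hub of a set to be its first element in a random ordering, as in min-wise hashing [12] and least-element lists [13]. We need a version in which the number of hubs is bounded with certainty. A *chain* is a family of nonempty nested sets. Its *ratio* $\kappa$ is its largest size divided by its smallest.

**Lemma 2.** *Given finitely many chains in $X$, let $M=\sum(3+2\ln\kappa)$, summed over the chains. There are six random orderings of $X$ with the following properties.*

*(i) The number of distinct first elements of sets in a chain, summed over chains and orderings, is always at most $12M$.*

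*(ii) Any nonempty $B,B'$ have the same first element in at least one ordering with probability at least $\operatorname{sim}(B,B')$.*

*Proof.* Take a uniform ordering, and let $n$ be the number of distinct first elements summed over chains. Refine a chain so that it grows one element at a time. The element added at size $k$ is among the first two with probability at most $2/k$. So on average at most $2+2\ln\kappa$ elements are ever among the first two of a set in the chain.

Fix $z\in B\cup B'$. Swapping $z$ with the first element of $B\cup B'$ gives a uniform ordering conditioned on $z$ being first in that union. After the swap, the first element of any set is either $z$ or one of that set's first two elements before the swap. Hence the conditional mean of $n$ is at most $M$.

The sets $B,B'$ have the same first element exactly when the first element of their union lies in their intersection. This event has probability $p=|B\cap B'|/|B\cup B'|$. By Markov's inequality, $\{n\le2M\}$ has probability at least $1/2$, both unconditionally and given this event.

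Draw six independent orderings conditioned on $n\le2M$. This gives (i). Each ordering fails for $B,B'$ with probability at most $\min\{1-p/2,\,2(1-p)\}$. We need the sixth power of this number to be at most

$$
1-\operatorname{sim}(B,B')=\frac{1-p}{1+p}.
$$

For $p\ge3/4$ the sixth power is at most $(1-p)/16$, which suffices. For $p\le3/4$ it is at most $e^{-3p}$. This suffices because $\ln\frac{1+p}{1-p}$ is convex, vanishes at 0, and equals $\ln7<9/4$ at $3/4$. ∎

As a first application, link each node to the first elements of all balls around it. Lemmas 1 and 2 show that the mean of $P_{\mathbf G}(2r)$ is at least $P(r)$ for all $r$. By (1), **every metric has a network with $O(N\log N)$ links and $E_{\rm glob}\ge1/2$.** The remaining work is to save wire.

### 3.3 Hubs at one scale

From now on $\gamma=1/100$, and $\varepsilon\le2^{-7}$ is a power of 2. A set is *$\delta$-separated* if its mutual distances exceed $\delta$.

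To save wire, nearby nodes share their links through a representative. A node with few close partners has little to lose, so it can use a more distant representative.

Fix a scale $R$, a set $H\subseteq X$, and a network $\mathbf F$ on $X$ with distances $d_F$. Put $\delta_j=2^j\varepsilon R$ for $0\le j\le J$, where $J$ is the largest integer with $2^J\varepsilon\le\gamma$. Let $Y_{-1}=H$, and let $Y_j$ be a maximal $\delta_j$-separated subset of $Y_{j-1}$ for the distance $d_F$. A superscript $H$ restricts a count to pairs in $H$.

**Lemma 3.** *One can add to $\mathbf F$ a random set of at most $C\sum_j(1+j)|Y_j|$ links, each shorter than $2R$, so that the resulting network $\mathbf G$ satisfies*

$$
\int_R^{2R}\big(P^H(r)-\mathbb E\,P^H_{\mathbf G}(2r)\big)\frac{dr}{r^2}\le C\varepsilon\,\frac{P(4R)}R .
$$

*Proof.* Assign each point of $Y_{j-1}$ to a point of $Y_j$ within $d_F$-distance $\delta_j$. Composing these assignments gives representatives $u_j(x)\in Y_j$ with

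$$
d_F(x,u_j(x))\le a_j:=\delta_0+\dots+\delta_j<2\delta_j .
$$

Define $\ell^{ij}_{xy}=\ell_{u_i(x)u_j(y)}+a_i+a_j$. By the triangle inequality this is nondecreasing in $i$ and $j$, and it lies between $\ell_{xy}$ and $\ell_{xy}+2a_i+2a_j$.

*Levels.* Give every node of $H$ level 0, and let $r$ decrease from $3R$ to $R$. Nodes $x,y$ of current levels $i,j\le J$ are *partners* if $\ell^{ij}_{xy}<r$. Whenever a node $x$ of level $i\le J$ has fewer than $4^{-i}D_x(3R)$ partners, raise its level by one. Nodes that reach level $J+1$ are discarded and have no partners.

Partnerships can end but never begin, and initially all pairs with $\ell_{xy}\le2R$ are partners. Let $B_x(r)$ be the set of partners of $x$ after all raises at $r$. On the nodes not discarded the relation is symmetric. It is also reflexive, because $2a_i<R$.

*Lost pairs.* Suppose a pair with $\ell_{xy}\le2R$ separates at $r=r_{xy}$, and its levels immediately afterwards are $i,j$. With the convention $a_{J+1}=2R$,

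$$
r_{xy}-\ell_{xy}\le2a_i+2a_j .
$$

For given $x$ and $i$ there are at most $4^{1-i}D_x(3R)$ such nodes $y$. This is clear for $i=0$. For $i\ge1$, all of them were partners of $x$ just before it was raised to level $i$.

We have $\sum_{i=0}^{J+1}4^{1-i}a_i\le C\varepsilon R$. Only nodes with another node within $2R$ contribute, and for them $D_x(3R)\le2(D_x(4R)-1)$. Therefore

$$
\sum(r_{xy}-\ell_{xy})^+\le C\varepsilon R\,P(4R).
$$

A pair counted by $P^H(r)$ fails to be a partner pair only when $\ell_{xy}\le r\le r_{xy}$. So these failures contribute at most $C\varepsilon P(4R)/R$ to the integral.

*Links.* Fix $j$ and $u\in Y_j$. Consider the sets $B_x(r)$, for $R\le r<2R$, such that $x$ has level $j$ at $r$ and $u_j(x)=u$. They depend only on $r$ and increase with $r$, so they form a chain. They lie in $B(u,2R)$, and each has size at least $4^{-j}D_x(3R)\ge4^{-j}D_u(2R)$. The ratio of the chain is thus at most $4^j$.

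Apply Lemma 2 to all these chains, and link each $u$ to the first elements of its chain. The number of links is as claimed. If $h$ is a first element of $B_x(r)$, then $d_{xh}\le a_j+\ell_{uh}<r$. Two nodes with a common first element are therefore within distance $2r$. By Lemmas 2 and 1, $\mathbb E\,P^H_{\mathbf G}(2r)$ is at least the number of partner pairs $x\ne y$ at $r$. ∎

## 4. AN ECONOMIC NETWORK

This section proves the statement on which all three theorems rest.

**Proposition 4.** *Every finite metric has a connected network with $K\le CN/\varepsilon$, $w\le CW/\varepsilon$ and $E_{\rm glob}\ge\frac12-C\varepsilon$.*

Let $R_0$ be the largest scale not exceeding $W/N$. Call a scale $R$ *large* if $R_0\le R<W$, and *small* if $R<R_0$ and $2R>\min\ell_{xy}$. The large scales sum to at most $2W$.

### 4.1 The backbone

Building hubs everywhere at every scale would be too expensive. We first identify the regions where a tree already gives good routes. The rest is paid for by the shrinking of that tree. This method of accounting is adapted from the analysis of light spanners [5, 14, 15]. We regard links as line segments.

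**Lemma 5.** *There is a network $\mathbf G_0$ containing a minimum spanning tree, with $K\le CN$ and $w\le CW$. For each large scale $R$ there are a set $A_R$ of "active" nodes and a measure $\nu_R$ on the segments of $\mathbf G_0$, and the total masses of these measures sum to at most $CW$. With $d_0$ the distance in $\mathbf G_0$, they satisfy the following.*

*(a) If $x,y\notin A_R$ and $\ell_{xy}\le9R$, then $d_0(x,y)\le\ell_{xy}+R$.*

*(b) A set of inactive nodes that has $\ell$-diameter at most $9R$ and is $R/8$-separated for $d_0$ has at most $C$ elements.*

*(c) Let $0<\delta\le\gamma R$, let $Y\subseteq A_R$ be $2\delta$-separated for $d_0$, and let $\Omega$ be the set of points within $d_0$-distance $\delta$ of $Y$. Then, summing over large scales $s$,*

$$
|Y|\le1+\frac2\delta\sum_{\delta/C\le s\le R}\nu_s(\Omega).
$$

*Proof.* Extend $\ell$ by path length to all points on the segments of the ideal graph. Split the large scales into twelve geometric progressions of ratio $2^{12}$. We run the following process on each progression, and $\mathbf G_0$ is the union of the results.

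The process carries an abstract finite tree $T_R$ and a map $\phi$ from $T_R$ into the network that preserves the lengths of paths. Every node is kept within network distance $\gamma R$ of $\phi(T_R)$. At the first scale, $T_R$ is the minimum spanning tree. Round $R$ starts with no marks and has two steps. Put $b=11R$.

*Pruning.* Root $T_R$. Let $T'$ consist of the root and the points that have a descendant at distance at least $b$. Mark $T_R\setminus T'$. Also mark all points of $T'$ within $2b$ of its root, of a leaf, or of a branch point.

If $T'$ has $n$ leaves other than the root, then length at least $nb$ has been pruned, and $T'$ consists of at most $2n$ unbranched arcs. The marked length is therefore at most nine times the pruned length.

*Exchanges.* Start from $T'$, and continue as long as there are unmarked $p,q\in T'$ with

$$
\ell(\phi p,\phi q)\le10R,\qquad d_{T'}(p,q)>\ell(\phi p,\phi q)+\gamma R .
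$$

In the current tree, delete the open arc formed by the first $b$ units of the path from $p$ to $q$, or the whole open path if it is shorter. Join $p$ to $q$ by a new arc, mapped onto a shortest path in the ideal graph. This needs at most one new link, of length at most $10R$. Then mark all points of $T'$ within $2b$ of $p$ or $q$.

The $b$-neighborhood in $T'$ of an unmarked point is an unbranched arc untouched by earlier exchanges. So an exchange produces a tree, and the deleted arc has length $\min\{b,d_{T'}(p,q)\}$. Each exchange therefore shortens the tree by at least $\gamma R$ and marks length at most $8b$.

*Accounting.* The final tree is $T_{2^{12}R}$. Every deleted point is marked, and its image lies within network distance $2b$ of the image of the final tree. Since $\gamma R+2b\le2^{12}\gamma R$, the process can continue.

Let $\nu_R$ be the image under $\phi$ of length measure on the marked points. Its mass and the new wire are both at most $C$ times the decrease in tree length. These decreases sum to at most $W$ in each progression. The total number of exchanges is at most $12W/(\gamma R_0)\le CN$.

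Declare a node *inactive* if it lies within $d_0$-distance $\gamma R$ of $\phi p$ for some $p\in T'$ that is unmarked at the end of the round. Call $p$ its anchor.

*Parts (a) and (b).* For inactive $x,y$ with $\ell_{xy}\le9R$, no exchange is available between their anchors. The anchors are thus within $\ell_{xy}+3\gamma R\le b$ of each other in $T'$. This gives (a). In (b), all anchors lie on one arc of length $2b$ and are more than $R/10$ apart.

*Part (c).* We may assume $|Y|\ge2$. Let $s$ be the largest scale in the progression of $R$ with $\gamma s\le\delta/2$, or the first scale if there is none. Then $\delta/C\le s\le R$, and each $y\in Y$ is within $\delta/2$ of $\phi p_y$ for some $p_y\in T_s$.

The points $p_y$ are more than $\delta$ apart. So $T_s$ contains an arc of length $\delta/2$ starting at $p_y$, and its image lies within $\delta$ of $y$. Every point of this arc is marked in one of the rounds from $s$ to $R$, since otherwise $y$ would be inactive at $R$. Summing over the disjoint $\delta$-balls around the points of $Y$ gives (c). ∎

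### 4.2 The large scales

Fix a large scale $R$. Call an active node $x$ *tame* if $D_x(7R)\le D_x(R/16)/\varepsilon$, and *wild* otherwise.

**Direct links.** Choose maximal $R/8$-separated subsets as follows:

- $V$ among the active nodes, for $d_0$;
- $Z_1$ among the inactive nodes, for $d_0$;
- $Z_2$ among the tame nodes, for $\ell$.

Link each $v\in V$ to every $z\in Z_1\cup Z_2$ with $\ell_{vz}\le3R$.

By (b), $v$ is linked in this way to at most $C$ points of $Z_1$. It is linked to at most $1/\varepsilon$ points of $Z_2$. Indeed, their balls $B(z,R/16)$ are disjoint, and all lie in $B(z',7R)$, where $z'$ is the one whose ball is smallest. Part (c) with $\delta=\gamma R$ gives $\sum_RR|V|\le CW$.

Let $\ell_{xy}\le2R$, with $y$ active, and take $v\in V$ with $d_0(y,v)\le R/8$.

- If $x$ is inactive, take $z\in Z_1$ with $d_0(x,z)\le R/8$. The route $x,z,v,y$ has length at most $\ell_{xy}+R/2$.
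- If $x$ is tame, take $z\in Z_2$ with $\ell_{xz}\le R/8$, and $v'\in V$ with $d_0(x,v')\le R/8$. The route $x,v',z,v,y$ has length at most $\ell_{xy}+3R/4$.

Together with (a), this shows that for $R\le r<2R$,

$$
\ell_{xy}\le r\ \Longrightarrow\ d_{xy}\le2r,\qquad\text{unless both }x\text{ and }y\text{ are wild}. \tag{2}
$$

**Pairs that can be neglected.** Call $x$ *minor* at $R$ if $D_x(2^kR)\ge4^kD_x(2R)/\varepsilon$ for some $k\ge1$. In that case $D_x(2R)\le2\varepsilon4^{-k}(D_x(2^kR)-1)$. So at most $4\varepsilon\sum_k4^{-k}P(2^kR)$ pairs within distance $2R$ have a minor end. By (1), their contribution to $\int P(r)\,dr/r^2$ over all large scales is at most

$$
2\varepsilon\sum_{k\ge1}2^{-k}\sum_R\frac{P(2^kR)}{2^kR}\le4\varepsilon S. \tag{3}
$$

**Hub links.** Let $H_R$ be the set of wild nodes that are not minor. Apply Lemma 3 with $H=H_R$ and $\mathbf F=\mathbf G_0$. To bound the wire we show that no part of the backbone is charged too often.

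*Claim.* For any point $p$ of $\mathbf G_0$ and any $s>0$, at most $C$ large scales $R\in[s,Cs/\varepsilon]$ satisfy $d_0(p,H_R)\le\gamma R$.

It suffices to bound the length $m$ of a sequence $R_1<\dots<R_m$ of such scales with successive ratios at least $2^8$. Choose $x_i\in H_{R_i}$ within $\gamma R_i$ of $p$. Then

$$
B(x_i,7R_i)\subseteq B(x_{i+1},R_{i+1}/16).
$$

Since every $x_i$ is wild,

$$
D_{x_1}(8R_m)\ge D_{x_m}(7R_m)\ge\varepsilon^{-(m-1)}D_{x_1}(2R_1).
$$

Since $x_1$ is not minor, $\varepsilon^{-(m-1)}<(8R_m/R_1)^2/\varepsilon\le C\varepsilon^{-3}$. Hence $m\le C$, which proves the claim.

Now apply (c) to $Y_j$ with $\delta=\delta_j/2$. By the claim, each point of each measure $\nu_s$ is counted for at most $C$ scales $R$. For each $j$ this gives

$$
\sum_RR\,|Y_j|\le2W+\frac{CW}{2^j\varepsilon}\le\frac{CW}{2^j\varepsilon}.
$$

Let $n_R$ be the number of direct and hub links added at scale $R$. The series $\sum_j(1+j)2^{-j}$ converges, so $\sum_RRn_R\le CW/\varepsilon$. These links thus use wire at most $CW/\varepsilon$. Since $R\ge R_0>W/(2N)$, they number at most $CN/\varepsilon$.

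### 4.3 The small scales

Links at these scales are shorter than $W/N$, so we only need to count them.

For scales $s<\min\ell_{xy}$ put $X_s=X$. For the other scales let $X_s$ be a maximal $s$-separated subset of $X_{s/2}$ for $\ell$. For each $s\le R_0$, link every node of $X_{s/2}\setminus X_s$ to a node of $X_s$ within distance $s$. This gives a forest $\mathbf F$ with wire at most $W$. Every node is within $d_F$-distance $2s$ of its ancestor in $X_s$.

For a small scale $R$ put $s=\varepsilon R/4$. Call a node of $X_s$ *crowded* if another node of $X_s$ lies within $3R$ of it. Let $H_R$ consist of the nodes with a crowded ancestor in $X_s$. If $\ell_{xy}\le2R$ and $x\notin H_R$, then $x$ and $y$ have the same ancestor, so $d_F(x,y)\le R$.

Apply Lemma 3 to $H_R$ and $\mathbf F$. The set $Y_0$ has at most one node for each crowded ancestor. Each crowded node that belongs to $X_{8R}$ has a node of $X_s\setminus X_{8R}$ within $3R$, and different ones have different such nodes. Thus

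$$
|Y_j|\le|Y_0|\le2\big(|X_{\varepsilon R/4}|-|X_{8R}|\big).
$$

Summed over $R$, the right side telescopes to at most $2N\log_2(32/\varepsilon)$. The small scales therefore add at most $CN\log^3(1/\varepsilon)\le CN/\varepsilon$ links, and wire at most $CW/\varepsilon$.

### 4.4 The total efficiency

Let $\mathbf G$ contain all the links constructed above. Take a small or large scale $R$, and $r\in[R,2R)$. By (2) and Section 4.3, a pair with $\ell_{xy}\le r$ outside $H_R\times H_R$ either has $d_{xy}\le2r$ or is accounted for in (3). Pairs inside $H_R\times H_R$ are counted separately by Lemma 3, so nothing is counted twice.

Below these scales $P(r)=0$. Above them the spanning tree alone gives $d_{xy}\le W\le2r$. Hence, by (1),

$$
\int_0^\infty\mathbb E\,P_{\mathbf G}(2r)\frac{dr}{r^2}\ge S-4\varepsilon S-C\varepsilon\sum_R\frac{P(4R)}R\ge(1-C\varepsilon)S .
$$

Some outcome therefore has $E_{\rm glob}\ge\frac12-C\varepsilon$. The bounds on $K$ and $w$ hold for every outcome. This proves Proposition 4. ∎

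## 5. THE PRICE OF EFFICIENCY

We now prove the four inequalities of Theorem 2.

### 5.1 Large budgets

Proposition 4 with $\varepsilon$ of order $1/\lambda$ gives $\mathcal E(\lambda)\ge\frac12-C/\lambda$ for large $\lambda$. Enlarging $C$ covers all $\lambda\ge1$.

For the converse put $D=\lceil8\lambda\rceil$. Take many clusters of $D$ nodes each, with distance 1 inside a cluster and $D$ between clusters. Then $W\le2N$ and $S=N^2/D+O(N)$ as $N\to\infty$.

The budget allows at most $N/4$ links between clusters, so at least half of the nodes have no such link. Only $O(N)$ pairs lie in one cluster or in two directly linked clusters. Every other pair has $d_{xy}\ge2D$, and $d_{xy}\ge2D+1$ if $x$ has no long link. Thus

$$
E_{\rm glob}\le\frac D2\Big(\frac1{2D}+\frac1{2D+1}\Big)+o(1)=\frac12-\frac1{4(2D+1)}+o(1).
$$

Finally, $2D+1\le19\lambda$.

### 5.2 Small budgets

Both the rescaling and the example below are taken from the treatment of average distortion in ref. [7]. Put $\rho=\lambda-1$.

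Choose a constant $\lambda_0$ with $\mathcal E(\lambda_0)\ge1/4$, and for $0<\rho\le1$ put $\theta=\rho/\lambda_0$. In the ideal graph, multiply the lengths of the minimum spanning tree links by $\theta$. The resulting shortest path metric $\ell'$ satisfies $\ell'\le\ell$ and has a spanning tree of length at most $\theta W$.

For $\ell'$, take a network with efficiency at least $1/4$ and wire at most $\lambda_0\theta W=\rho W$. Replace each of its links by the corresponding shortest path, and add the original tree. With the original lengths restored, the wire is at most $(1+\rho)W$, and distances grow by a factor at most $1/\theta$. Since $\ell'\le\ell$, we get $E_{\rm glob}\ge\theta/4$.

For the converse take $X=\{1,\dots,N\}$, with distance 1 between consecutive nodes and 2 otherwise. A connected network within the budget has at most $\rho N$ links of length 2. Let $t_x$ be the least value of $|x-e|$ over the endpoints $e$ of these links. Then

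$$
d_{xy}\ge\min\{|x-y|,\ t_x+t_y+2\}.
$$

Each finite value of $t_x$ is taken by at most $4\rho N$ nodes, so $\sum_x(t_x+1)^{-1/2}\le4N\sqrt\rho$. Since $t_x+t_y+2\ge2\sqrt{(t_x+1)(t_y+1)}$,

$$
\sum_{x\ne y}\frac1{d_{xy}}\le8\rho N^2+O(N\log N).
$$

As $S\ge N(N-1)/2$, we obtain $E_{\rm glob}\le16\rho+o(1)$. This completes Theorem 2. ∎

## 6. FAULT TOLERANCE

### 6.1 The local efficiency

Local efficiency can be added afterwards, by giving each node a clique of neighbors that outweighs its other neighbors. Adding links never lowers $E_{\rm glob}$.

Take a network $\mathbf G_1$ with closed neighborhoods $\mathcal N[x]$, sets $T,Q\subseteq X$, and a partition of $X$ into groups. Assume that either $Q$ is empty or there is only one group. In each group $\Gamma$ that meets $T$, sample $t$ nodes independently and uniformly from $T\cap\Gamma$. Let $Z_\Gamma$ be the union of their closed neighborhoods, and put $Z=\bigcup_\Gamma Z_\Gamma$. Add all links inside $Q$, and all links from $Z_\Gamma$ to $Z_\Gamma\cup\Gamma$.

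**Lemma 6.** *The resulting network satisfies*

$$
\mathbb E[1-E_{\rm loc}]\le\frac{|X\setminus T|+\mathbb E|Z|}N+\frac4{t+1}.
$$

*Proof.* Let $x_1,\dots,x_t$ be the samples in $\Gamma$, and let $x_0$ be one further independent sample. Define

$$
U=\bigcup_{i=0}^t\mathcal N[x_i],\qquad I_i=\mathcal N[x_i]\setminus\bigcup_{k\ne i}\mathcal N[x_k].
$$

If $x_0\notin Z$, its new closed neighborhood $U'$ is either $U$ or $U\cup Q$. Moreover $x_0\in I_0$, and $U'\setminus I_0$ is a clique. The local efficiency of $x_0$ is therefore at least $S(U'\setminus I_0)/S(U')$. So its deficit is at most the fraction of $S(U')$ carried by pairs that meet $I_0$.

The sets $I_i$ are disjoint, so each pair meets at most two of them. Both $U$ and $U\cup Q$ are symmetric in the $t+1$ samples. For each of these two sets, the fraction thus has mean at most $2/(t+1)$, where we take it to be 0 for a singleton. Counting the nodes of $Z$ and of $X\setminus T$ with deficit 1 gives the result. ∎

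### 6.2 Economic small worlds

We prove Theorem 1. Put $g=\lceil\eta^{-4}\rceil$. If $N<g$, the ideal graph meets all the bounds.

Otherwise Proposition 4 gives $\mathbf G_1$ with $E_{\rm glob}\ge\frac12-\eta$, $K\le CN/\eta$ and $w\le CW/\eta$. Shortcutting a walk around the spanning tree gives a path through all nodes of length at most $2W$. Cut this path into consecutive groups of between $g$ and $2g$ nodes.

Let $T$ be the set of nodes of degree at most $\eta^{-2}$, and take $Q=\emptyset$ and $t=\lceil1/\eta\rceil$. Then

$$
|X\setminus T|\le C\eta N,\qquad |Z_\Gamma|\le C\eta^{-3},\qquad |Z|\le C\eta N .
$$

By Lemma 6, some outcome has $E_{\rm loc}\ge1-C\eta$.

Each group gives rise to at most $C\eta^{-7}$ new links, so there are at most $C\eta^{-3}N$ in all. Each has length at most $\operatorname{diam}\Gamma+2w_\Gamma$, where $w_\Gamma$ is the total length of the links of $\mathbf G_1$ that meet $\Gamma$. Summed over the groups, these bounds give at most $CW/\eta$. The new wire is therefore at most $C\eta^{-8}W$. Replacing $\eta$ by $\eta/C$ finishes the proof. ∎

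### 6.3 The frontier

We prove Theorem 3. Put $\eta=N^{-1/7}$. We may assume that $N$ is large, since otherwise the ideal graph suffices. Let $L=\sum_{x\ne y}\ell_{xy}$, and define

$$
\bar\ell=\frac L{N(N-1)},\qquad \sigma_x=\frac1L\sum_y\ell_{xy}.
$$

The shares $\sigma_x$ sum to 1. Call $x$ *remote* if $\sigma_x>\eta^3$. There are at most $\eta^{-3}$ remote nodes.

Take the network of Proposition 4 with $\varepsilon$ of order $\eta$, and link each remote node to all nodes within $\bar\ell$ of it. The resulting network $\mathbf G_1$ has mean degree at most $C\eta^{-3}$, $Cost\le C\eta^2$ and $E_{\rm glob}\ge\frac12-C\eta$.

The inequality of arithmetic and harmonic means gives $S\ge N(N-1)/\bar\ell$. So the unlinked pairs with a remote end contribute at most $2N\eta^{-3}/\bar\ell\le C\eta S$ to $S$.

Put each non-remote node into $Q$ independently with probability $\sqrt c$, and make $Q$ a clique. Every non-remote pair then receives a link with probability $c$. The mean global efficiency is therefore at least

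$$
c(1-C\eta)+(1-c)E_{\rm glob}(\mathbf G_1)\ge\frac{1+c}2-C\eta .
$$

The $Cost$ of the clique has mean at most $c$. Changing the membership of $x$ changes it by at most $2\sigma_x$. By the Efron–Stein inequality its variance is at most $\sum_{x\text{ non-remote}}\sigma_x^2\le\eta^3$. It thus exceeds $c+\eta$ with probability at most $\eta$. Since $E_{\rm glob}\le1$, we can fix $Q$ with clique $Cost$ at most $c+\eta$ and $E_{\rm glob}\ge\frac{1+c}2-C\eta$.

Now use Lemma 6 with a single group and $t=\lceil1/\eta\rceil$. Let $T$ consist of the nodes with $\sigma_x\le\eta^6$ and degree at most $\eta^{-4}$ in $\mathbf G_1$. Then $|X\setminus T|\le C\eta N$ and $|Z|\le C\eta^{-5}$, so the mean of $1-E_{\rm loc}$ is at most $C\eta$.

The links from $Z$ add at most $2\sum_{y\in Z}\sigma_y$ to the $Cost$. The triangle inequality gives $\sigma_y\le\sigma_x+N\ell_{xy}/L$. Hence, for $x$ uniform in $T$,

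$$
\mathbb E\sum_{y\in\mathcal N[x]}\sigma_y\le2\eta^2+\frac N{|T|}\,Cost(\mathbf G_1)\le C\eta^2 .
$$

With $t$ samples, the mean added $Cost$ is at most $C\eta$. In some outcome, the added $Cost$ and $1-E_{\rm loc}$ therefore sum to at most $C\eta$. ∎

### 6.4 What remains open

In ref. [1] the poor local efficiency of the Boston subway is interpreted as the price of high global efficiency at low cost. Theorem 1 shows that, for large systems and up to global efficiency $1/2$, no geometry forces such a sacrifice. Our constants are large, however, and say nothing quantitative about a network of 124 stations.

The value $1/2$, the line $(1+c)/2$, and the orders $1/\lambda$ and $\lambda-1$ are optimal. We make no such claim for the powers of $\eta$ in Theorem 1 or for the exponent $1/7$ in Theorem 3. Their best values, and the exact form of $\mathcal E(\lambda)$, remain to be found.
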